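# The second fundamental theorem for the orthogonal group over arbitrary rings and at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that, in characteristic zero, the kernel of the Brauer algebra acting on tensor powers of an $n$-dimensional orthogonal space is generated by one quasi-idempotent $E$. We construct one element that generates the kernel over every commutative ring. A new element is needed: in odd characteristic $p$, the element $E$ generates the kernel in all degrees if and only if $2p>n+1$. This disproves a conjecture of Lehrer and Zhang that appears in the literature as a theorem. We prove corresponding results for the Birman–Murakami–Wenzl (BMW) algebra, with explicit quantum minors, and determine the exceptional roots of unity exactly.

## 1. Introduction

Throughout, $n\ge2$, $N=n+1$, $k=\lfloor N/2\rfloor$ and $m=\lfloor n/2\rfloor$.

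### Previous results

Lehrer and Zhang [LZ1] defined diagrammatic minors $E_i$ in the Brauer algebra on $N$ strands. They proved that $E=E_k$ generates the annihilator of $V^{\otimes r}$, for $\dim V=n$ and $r\ge N$, in characteristic $0$ or $p>2N$. They conjectured that characteristic $\neq2$ suffices [LZ1, Remark 9.5]. In [LZ2] they treated $p\ge n+2$, and showed that the kernel of the BMW algebra is generated by an idempotent for generic $q$.

Hu and Xiao [HX] proved that $E_0,\dots,E_k$ together generate the kernel in characteristic $\ne2$. Their main theorem asserts that $E$ alone does so. Theorem 2 shows that this last assertion is incorrect, and Example 11 checks the smallest counterexample independently.

Integral bases for the classical kernel and image are given in [DH] and [BEG], with characteristic $2$ excluded on specialisation. Bowman, Enyang and Goodman [BEG, Introduction] leave the orthogonal BMW case open, noting that $q$-analogues of the minors were not available. In the symplectic case, quantum Schur–Weyl duality is known at roots of unity [Hu].

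### Notation

Let $\mathcal A=\mathbb Z[q^{\pm1}]$, $z=q-q^{-1}$ and $[j]=(q^j-q^{-j})/z$. Write $\binom ji_q=[j]!/([i]![j-i]!)$.

Let $\mathcal K(a,b)$ be the $\mathcal A$-span of framed unoriented tangles from $a$ points to $b$ points, modulo the relations
$$g-g^{-1}=z(1-e),\qquad g\circ\cup=q^{1-n}\cup,\qquad \bigcirc=[n-1]+1.$$
Here $g$ is the crossing and $e=\cup\circ\cap$. We write $\cup_d$ and $\cap_d$ for $d$ nested cups and caps. For a commutative $\mathcal A$-algebra $R$, the BMW algebra is $B_r(R)=\mathcal K(r,r)\otimes R$. At $q=1$ it is the Brauer algebra with parameter $n$.

The quotient $H=B_N/\langle e_1\rangle$ is the Hecke algebra, with standard basis $g_\pi$ and sign character $\varepsilon(g_i)=-q^{-1}$. For $1\le i\le n$ put
$$t_i=g_i+q^{-1},\qquad y_i=q^{\binom i2+\binom{N-i}2}\sum_{\pi\in \mathfrak S_i\times \mathfrak S_{N-i}}(-q)^{-\ell(\pi)}g_\pi\in H .$$
Thus $\varepsilon(y_i)=[i]![N-i]!$. Finally, put
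$$\theta_j=\begin{cases}1&j\le1,\\ 1+q^j&j\ge2\text{ even},\\ (1+q^j)/(1+q)&j\ge3\text{ odd},\end{cases}\qquad\qquad \Delta=\prod_{c=1}^n\theta_{2c-n}.$$

We consider two settings. Each consists of a base ring $S$ and a monoidal functor $F$ sending $r$ points to $V^{\otimes r}$, where $V$ has basis $v_1,\dots,v_n$.

**(C)** Here $S=\mathbb Z$, $q=1$, and $F$ is Brauer's representation, with the $v_i$ orthonormal. This is the representation studied in [LZ1].

**(Q)** Here $S=\mathcal A[\Delta^{-1}]$ and $F$ is the standard quantum orthogonal representation [FRT, Tu]. Let $i'=N-i$. Give $v_i$ the weight $\epsilon_i\in\mathbb Z^m$, where $\epsilon_1,\dots,\epsilon_m$ is the standard basis and $\epsilon_{i'}=-\epsilon_i$. Put $a_i=q^{i-m}$ for $i\le m$ and $a_i=q^{i-m-1}$ for $i>m$. Then
$$\cap(v_i\otimes v_j)=\delta_{j,i'}a_i,\qquad \cup=\sum_l a_l^{-1}v_{l'}\otimes v_l,$$
$$g(v_i\otimes v_j)=q^{(\epsilon_i,\epsilon_j)}v_j\otimes v_i+z\,\delta_{i<j}\,v_i\otimes v_j-z\,\delta_{j,i'}\sum_{l>i}a_ia_l^{-1}v_{l'}\otimes v_l. \tag{1}$$
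For odd $n$ the usual basis has been rescaled to remove $q^{1/2}$, so $F$ is defined over $\mathcal A$.

### New results

**Theorem 1.** *In either setting, for $1\le i\le n$ there is a unique $E_i\in B_N(S)$ that is killed by $F$ and has image $y_i$ in $H$. There exist $\gamma_1,\dots,\gamma_k\in S$ with*
$$\sum_{i=1}^k\gamma_i\,[i]![N-i]!=\gcd_{1\le i\le k}\big([i]![N-i]!\big).$$
*For any such choice put*
$$X=\sum_{i=1}^k\big(\gamma_iE_i+t_iE_i+E_it_i\big).$$
*Then for every commutative $S$-algebra $R$, the map $F:B_r(R)\to\operatorname{End}_R(V^{\otimes r})$ is injective for $r\le n$. For $r\ge N$ its kernel is the two-sided ideal generated by $X$.*

In (C) the $E_i$ are the minors of [LZ1]. In (Q) they are given by formula (5) below. We also obtain a basis of the image consisting of diagrams.

**Theorem 2.** *In either setting, let $K$ be a field that is an $S$-algebra.*

*(a) Assume that $[2]\ne0$ in $K$ or that $n$ is odd; this is automatic in (Q). If $[k]!\ne0$ in $K$, then $E_k$ generates the kernel for all $r\ge N$. Otherwise it does not generate the kernel for $r=N$.*

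*(b) If $[N-k]!\neq0$ in $K$, the kernel is generated by an idempotent for all $r\ge N$. Otherwise no idempotent generates the kernel for $r=N$.*

The next theorem shows that inverting $\Delta$ in (Q) is necessary.

**Theorem 3.** *Let $K$ be any field, let $q\in K^\times$, and let $F$ be given by (1).*

*(a) $F$ is injective on $B_r(K)$ if and only if $r\le n$ and $\theta_{2c-n}\ne0$ for all $c\le r$. In particular, it is injective on $B_n(K)$ if and only if $\Delta\neq0$.*

*(b) Assume $q^{1/2}\in K$, and $q\ne-1$ if $n$ is odd. Let $\mathbf U$ be Lusztig's divided power form of $U_q(\mathfrak{so}_n)$, extended for even $n$ by the involution $\sigma$ exchanging $v_m$ and $v_{m+1}$. Then $B_r(K)\to\operatorname{End}_{\mathbf U}(V^{\otimes r})$ is surjective for all $r$ if and only if $\Delta\ne0$.*

As usual, $\mathbf U$-maps are required to preserve weights. The assumptions in (b) ensure that $V$ is the usual vector representation. We do not determine the kernel when $\Delta=0$.

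## 2. Straightening

Bending the top ends down to the right identifies $\mathcal K(r,r)$ with $\mathcal K(2r,0)$, compatibly with the kernels of $F$. Draw elements of $\mathcal K(2r,0)$ in the upper half-plane, with ends at $1,\dots,2r$.

The *cuts* are the vertical lines $x=s+\frac12$. The *width* of a diagram is its number of intersection points with the cuts. The width of a perfect matching $\tau$ is $\sum(j-i)$, summed over its arcs $\{i<j\}$.

A *layered lift* of $\tau$ is obtained by drawing its arcs as semicircles at distinct depths. Fix a layered lift $T_\tau$ of each $\tau$. These form a basis [MW]. The kernel of $B_N\to H$ is spanned by those $T_\tau$ for which $\tau$ is not a permutation.

We use two consequences of the skein algorithm:

- A diagram is an $\mathcal A$-combination of elements $T_\tau$ whose widths and crossing numbers do not exceed its own.
- Any layered lift of $\tau$ equals $T_\tau$ plus such terms with fewer crossings.

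To see this, switch crossings until the diagram is descending. The correction terms are smoothings, which have the same width and fewer crossings, so induction applies.

Call $\tau$ *admissible* if no cut meets $N$ arcs that can be divided into two families, each consisting of pairwise crossing arcs. Every matching is admissible if $r\le n$. If $r=N$, every matching that is not a permutation is admissible.

A *path* is a sequence $\lambda=(\lambda^0,\dots,\lambda^{2r})$ of partitions from $\varnothing$ to $\varnothing$, in which each step adds or removes a box and each $\lambda^s$ has at most $n$ boxes in its first two columns. Its width is $\sum_s|\lambda^s|$.

Growth diagrams give a bijection between matchings and such sequences without the column condition. By Greene's theorem, $|\lambda^s|$ is the number of arcs meeting the $s$-th cut. Also, the total length of the first two columns of $\lambda^s$ is the largest size of a union of two pairwise crossing families of these arcs [Kr, §§2–3]. Hence:
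$$\text{for each width, there are as many admissible matchings as paths.}\tag{2}$$

Let $U\subseteq\{1,\dots,2r\}$ have size $2N$. For $x\in\mathcal K(2N,0)$ and $T\in\mathcal K(2r-2N,0)$, define $x*_UT$ by attaching $x$ to $U$ and $T$ to its complement, with $x$ lying entirely over $T$. This is $x\otimes T$ composed with a braid, so it is killed by $F$ whenever $x$ is.

**Lemma 4.** *Let $R$ be a commutative $\mathcal A$-algebra, and let $E_i\in B_N(R)$ be lifts of the $y_i$. If $\tau$ is not admissible, there are $i,U,T$ and braids $\beta,\beta'$ such that*
$$(\beta E_i\beta')*_UT=\pm q^aT_\tau+x_1+x_2.$$
*Here $x_1$ is an $\mathcal A$-combination of basis elements of the same width as $\tau$ with fewer crossings, and $x_2$ is an $R$-combination of basis elements of smaller width.*

*Proof.* Choose two families witnessing non-admissibility, of sizes $i$ and $N-i$. We may take both nonempty. Let $U$ be the set of their ends, and let $T$ be a layered lift of the remaining arcs. The $N$ left ends in $U$ all precede the $N$ right ends.

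Let $\beta,\beta'$ be the shuffle braids that connect the first $i$ strands to the ends of the first family, passing over the other strands. Write $E_i$ as the sum defining $y_i$, with each $g_\pi$ a positive permutation braid, plus an element of $\langle e_1\rangle$.

The part in $\langle e_1\rangle$ contributes layered lifts of matchings that do not join the first $N$ points of $U$ to the last $N$. These have smaller width, since width is the sum of the right ends minus the sum of the left ends.

The terms $g_\pi$ contribute layered lifts of the matchings obtained from $\tau$ by permuting right ends within each family. Each occurs once, with coefficient $\pm$ a power of $q$, and has the same width as $\tau$. Any of these other than $\tau$ has two nested arcs in one family. Exchanging their right ends strictly increases the crossing number, because smoothing the new crossing gives a diagram of the old matching. So $\tau$ is the unique term with the most crossings. ∎

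We shall verify two properties in each setting.

**(P1)** Each $y_i$ has a lift $E_i\in B_N(S)$ with $F(E_i)=0$.

**(P2)** The $F(T_\tau)$ with $\tau$ admissible are linearly independent over every commutative $S$-algebra.

Let $J_R$ be the ideal generated by $y_1,\dots,y_n$ in the Hecke algebra over $R$.

**Proposition 5.** *Assume (P1) and (P2). Let $R$ be a commutative $S$-algebra, and let $I$ be the kernel of $F$ on $B_N(R)$.*

1. *The admissible $F(T_\tau)$ form a basis of $F(B_r(R))$. In particular, $F$ is injective for $r\le n$.*
2. *The projection $B_N\to H$ restricts to a bimodule isomorphism $I\cong J_R$.*
3. *For $r\ge N$, the kernel of $F$ on $B_r(R)$ is generated by $I$.*

*Proof.* The relations of Lemma 4 reduce every element to a combination of admissible $T_\tau$. With (P2), this proves (1) and shows that these relations span the kernel.

For $r=N$, it follows that the $E_i$ generate $I$. Moreover $I\cap\langle e_1\rangle=0$, because $\langle e_1\rangle$ is spanned by admissible diagrams. This proves (2).

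For (3), view a relation in $B_r(R)$. Suppose that $N+d$ points of $U$ are at the bottom, with $d\ge0$. Multiplying by braids on both sides turns the relation into $\xi\otimes\xi'$, where $\xi\in\mathcal K(N+d,N-d)\otimes R$ and $F(\xi)=0$. Then $\xi_0=(\xi\otimes1_d)(1_N\otimes\cup_d)$ lies in $I$, and
$$\xi\otimes\xi'=(1_{N-d}\otimes\cap_d\otimes\xi')\,(\xi_0\otimes1_{r-N}).$$
Both factors lie in $B_r(R)$. The case $d<0$ is the same with top and bottom exchanged. ∎

## 3. The classical setting

Let $E_i$ be the alternating sum of the $N!$ diagrams that join the first $i$ top points and the last $N-i$ bottom points to the other $N$ points. It acts as an $N\times N$ determinant of inner products in a space of rank $n$, and hence as zero. Its permutation terms sum to $y_i$. This is [LZ1, Proposition 4.4], and it gives (P1).

For (P2) we use a colouring argument in the spirit of Baik and Rains [BR]. Let $d$ be the number of paths. It equals the dimension of the $\mathrm O_n(\mathbb C)$-invariants in $(\mathbb C^n)^{\otimes2r}$ [We]. By [Ra], it is also the number of fixed-point-free involutions of $2r$ letters with no increasing subsequence of length $N$.

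Such a matching $\tau$ has no $N$ pairwise non-nested arcs. By Dilworth's theorem, we can colour its arcs with $1,\dots,n$ so that arcs of the same colour are pairwise nested. Let $v_\tau\in V^{\otimes2r}$ be the basis tensor recording the colours of the points.

The value $F(T_{\tau'})(v_\tau)$ is $1$ if $\tau'$ joins only points of equal colour, and is $0$ otherwise. Among the matchings with value $1$, the matching $\tau$ is the unique minimiser of $\sum_{\{i,j\}\in\tau'}ij$, by the rearrangement inequality. We therefore obtain a unitriangular $d\times d$ submatrix, and $F$ has rank at least $d$ over every field.

By Lemma 4 and (2), the image is spanned by the $d$ admissible diagrams. These are thus independent over every field. So they form a basis of a direct summand over $\mathbb Z$, which proves (P2).

## 4. The quantum setting

In this section we work over $\mathbb Q(q)$ unless stated otherwise.

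### 4.1. Quantum minors

The BMW antisymmetrisers $p_c\in B_c$ are given by $p_0=1$, $p_1=1$ and
$$[c+1]\,p_{c+1}=p_c\Big(q^c-[c]\,g_c-\frac{z[c]}{1+q^{n-2c}}\,e_c\Big)p_c .\tag{3}$$
They satisfy $\varepsilon(p_c)=1$ and
$$xp_c=p_cx=\varepsilon(x)p_c\qquad(x\in B_c),\tag{4}$$
where $\varepsilon(g_i)=-q^{-1}$ and $\varepsilon(e_i)=0$; see [HS, OP].

The idempotent $p_c$ is regular at $q=1$, where it becomes the ordinary antisymmetriser. So its image $\Lambda^c\subseteq V^{\otimes c}$ has the character of the $c$-th exterior power. The closure of $p_c$ is therefore the $c$-th elementary symmetric function of $1,q^{n-2},q^{n-4},\dots,q^{2-n}$, namely
$$d_c=\binom{n-1}{c}_q+\binom{n-1}{c-1}_q .$$

Let $*$ be the flip of tangles that fixes $g$ and exchanges cups and caps. Put
$$P=\cap_n(p_n\otimes1_n),\qquad W_i=(1_{n-i}\otimes P\otimes1_{i-1})(\cup_{n-i}\otimes1_N\otimes\cup_{i-1}).$$
Thus $W_i$ goes from $N$ points to $N-2$ points. Define
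$$E_i=[i]!\,[N-i]!\,\big(p_i\otimes p_{N-i}-d_id_{N-i}\,W_i^*W_i\big).\tag{5}$$

**Lemma 6.** *The element $E_i$ lifts $y_i$, and $F(E_i)=0$.*

*Proof.* The first claim holds because $W_i^*W_i\in\langle e_1\rangle$.

By (4), $P(p_n\otimes p_n)=P$ and $(p_n\otimes p_n)P^*=P^*$. Since $F(p_n\otimes p_n)$ is an idempotent of rank one, $F(P^*P)$ is a scalar multiple of it.

Now $W_i^*W_i$ is obtained from $P^*P$ by closing $n-i$ strands on the left and $i-1$ strands on the right. By (4), a partial closure of an antisymmetriser is a multiple of the smaller antisymmetriser. Hence $F(W_i^*W_i)=\alpha F(p_i\otimes p_{N-i})$ for a scalar $\alpha$. Closing all remaining strands gives $\alpha d_id_{N-i}=PP^*=d_n=1$. ∎

That $E_i$ has coefficients in $S$ will follow from a determinant computation.

### 4.2. A matrix coefficient

Order $\mathbb Z^m$ lexicographically, so that $\epsilon_1>\dots>\epsilon_n$. For $c\le n$, the largest weight of $\Lambda^c$ is $\varpi_c=\epsilon_1+\dots+\epsilon_c$, and it has multiplicity one. Let $\omega_c$ span this weight space, with $\omega_0=1$.

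Let $\Pi_i$ project onto tensors whose last factor is $v_i$. Define $x_c(i)$ by $p_c\Pi_i\omega_c=x_c(i)\omega_c$. Then $\sum_ix_c(i)=1$. Since $\Pi_i\omega_c\in\Lambda^{c-1}\otimes v_i$, comparing weights gives $x_c(i)=0$ for $i>c$.

**Lemma 7.** *For $1\le c\le n$ we have $[c]\,x_c(c)=q^{1-c}\kappa_c$, where*
$$\kappa_c=1\quad(2c\le n+1),\qquad\qquad\kappa_c=\frac{1+q^{2c-n}}{1+q^{2c-n-2}}\quad(2c\ge n+2).$$

*Proof.* The case $c=1$ is clear. Let $1\le c<n$, and define $\rho_i$ by
$$\Pi_i\,p_{c+1}(\omega_c\otimes v_i)=\rho_i\,\omega_c\otimes v_i .$$
Comparing weights gives $\rho_i=0$ for $i\le c$. The maps $p_{c+1}$ and $\Pi_{c+1}$ go back and forth between the lines spanned by $\omega_c\otimes v_{c+1}$ and $\omega_{c+1}$, so $\rho_{c+1}=x_{c+1}(c+1)$.

Only diagonal entries of $g$ and $e$ contribute to $\rho_i$. From (1) and (3),
$$\begin{aligned}[c+1]\rho_i={}&q^c-[c]\Big(q^{(\epsilon_i,\epsilon_i)}x_c(i)+z\sum_{j<i}x_c(j)\Big)\\&+z[c]\Big(\delta_{i'<i}-\frac1{1+q^{n-2c}}\Big)\frac{a_{i'}}{a_i}\,x_c(i').\end{aligned}\tag{6}$$
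For $i=c+1$ we have $i'=n-c$, and the first line on the right equals $q^c-z[c]=q^{-c}$. If $n-c>c$, the second line vanishes, as required.

Suppose that $n-c\le c$. For $i\le n-c$ we have $i\le c<i'$, so (6) reads
$$q^c=[c]\Big(qx_c(i)+z\sum_{j<i}x_c(j)\Big).$$
By induction on $i$, this gives $[c]x_c(i)=q^{c+1-2i}$. Since $a_{n-c}/a_{c+1}=q^{n-2c}$, we obtain
$$[c+1]\rho_{c+1}=q^{-c}+\frac{zq^{1-c}}{1+q^{n-2c}}=q^{-c}\,\frac{1+q^{2c+2-n}}{1+q^{2c-n}}.\qquad∎$$

### 4.3. Test words

For a path $\lambda$, define a word $w(\lambda)$ as follows. Its $s$-th letter is $c$ if step $s$ lengthens a column to length $c$, and is $c'$ if step $s$ shortens a column of length $c$.

The prefix of length $s$ has weight $\varpi(\lambda^s)$, the sum of the $\varpi_c$ over the column lengths $c$ of $\lambda^s$. We have $\varpi_c=\varpi_{n-c}$, and $\varpi(\lambda^s)$ determines $\lambda^s$ up to replacing its first column length $c$ by $n-c$.

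If $n$ is odd, the parity of $|\lambda^s|$ removes this ambiguity. The *test words* are then the words $w(\lambda)$.

If $n=2m$, fix $w=w(\lambda)$. The times at which the first column has length $m$ depend only on $w$. A *gap* is a maximal nonempty run of other times lying between two such times. Let $A_\lambda$ be the set of gaps in which the first column is longer than $m$. Then $\lambda\mapsto A_\lambda$ is a bijection from the paths with word $w$ to the sets of gaps.

For a set $A$ of gaps, form $w_A$ from $w$ as follows: for each gap in $A$, exchange the letters $m$ and $m+1$ in a prefix ending in that gap. The *test words* for even $n$ are all the words $w_A$.

In both cases there are as many test words as paths. Writing $v_w$ for the basis tensor of a word, (2) allows us to define
$$D_r=\det\big(F(T_\tau)(v_w)\big)_{\tau\text{ admissible},\ w\text{ test word}}\in\mathcal A .$$

### 4.4. The determinant

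**Proposition 8.** *Let $n_c$ be the total number of steps, in all paths of length $2r$, that shorten a column of length $c$. There is $C_r\in\mathcal A$ such that*
$$C_rD_r=\pm q^a\prod_{c=1}^{\min(r,n)}\big(\theta_{2c-n}/\theta_{2c-n-2}\big)^{n_c}\tag{7}$$
*for some integer $a$. If $r\le n$, then $C_r$ is a unit of $\mathcal A$.*

*Proof.* We use auxiliary morphisms modelled on Elias's light ladders [El]. They have denominators, but their parts of top width do not.

*Step 1: construction.* For a partition $\nu$ with column lengths $c_1,c_2,\dots$, put $p_\nu=p_{c_1}\otimes p_{c_2}\otimes\cdots$ and $\omega_\nu=\omega_{c_1}\otimes\omega_{c_2}\otimes\cdots$.

Suppose that step $s$ of $\lambda$ changes column $j$. Let $\beta_s$ be the product of crossings $g_l^{-1}$ that moves the last of $|\lambda^{s-1}|+1$ strands leftwards, until it is just to the right of the strands of column $j$. If the step adds a box, put
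$$f_s=p_{\lambda^s}\,\beta_s\,(p_{\lambda^{s-1}}\otimes1).$$
If it shortens a column of length $c$, put
$$f_s=[c]\;p_{\lambda^s}\cap^{(j)}\beta_s\,(p_{\lambda^{s-1}}\otimes1),$$
where $\cap^{(j)}$ joins the moved strand to the last strand of column $j$. Set
$$L_\lambda=f_{2r}(f_{2r-1}\otimes1)\cdots(f_1\otimes1_{2r-1}).$$
It can be drawn with $f_s$ above the point $s$, so that it meets the $s$-th cut $|\lambda^s|$ times.

*Step 2: the part of top width.* In a step that adds a box, the factor $p_{\lambda^{s-1}}$ can be omitted by (4). For the other steps, coset decomposition in the Hecke algebra gives
$$[c]p_c\equiv(p_{c-1}\otimes1)u_c\pmod{\langle e_1\rangle},$$
where $u_c$ is an $\mathcal A$-combination of braids independent of $n$. So in $f_s$ we may replace $[c]p_{\lambda^{s-1}}$ by $u_c$ acting on column $j$. The error factors through fewer strands at cut $s-1$, and hence has smaller width.

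Make these replacements for $s=1,2,\dots,2r$ in turn. Modulo smaller width, $L_\lambda$ becomes an $\mathcal A$-combination $L^0_\lambda$ of diagrams, and this combination does not depend on $n$.

Now straighten using Lemmas 4 and 6. This expresses the $F(L_\lambda)$ in terms of the admissible $F(T_\tau)$, by a matrix that is block triangular for width. Its diagonal blocks are square by (2) and have entries in $\mathcal A$. Let $C_r\in\mathcal A$ be its determinant. Then
$$C_rD_r=\det\big(F(L_\lambda)(v_w)\big).$$

*Step 3: triangularity.* For even $n$, formula (1) shows that $\sigma$ commutes with $F$. Suppose that $F(L_\lambda)$ is nonzero on a test word arising from $w(\mu)$. The weight of its prefix of length $s$ must then occur in the image of $p_{\lambda^s}$. Applying $\sigma$ if necessary, we get $\varpi(\mu^s)\le\varpi(\lambda^s)$ for every $s$. So the matrix $(F(L_\lambda)(v_w))$ is block triangular, with one block for each word of the form $w(\lambda)$.

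*Step 4: the value on $w(\lambda)$.* By (1) and $g^{-1}=g-z+ze$, the vector $g^{-1}(v_i\otimes v_j)$ equals $q^{-(\epsilon_i,\epsilon_j)}v_j\otimes v_i$ plus terms whose second factor is $v_l$ with $l<i$. These extra terms raise the weight of the columns being crossed. Hence $\beta_s$ moves a basis vector past a product of vectors $\omega_c$ at the cost of a power of $q$ only.

It follows that the first $s$ steps send the prefix of $v_{w(\lambda)}$ to a multiple of $\omega_{\lambda^s}$. Write
$$p_c(\omega_{c-1}\otimes v_c)=\alpha_c\omega_c,\qquad \Pi_c\omega_c=b_c\,\omega_{c-1}\otimes v_c,$$
so that $\alpha_cb_c=x_c(c)$. Up to powers of $q$, lengthening a column to length $c$ contributes $\alpha_c$, and shortening one from length $c$ contributes $[c]b_c$. These two kinds of step occur equally often. By Lemma 7, $F(L_\lambda)(v_{w(\lambda)})$ is a power of $q$ times the product of the $\kappa_c$ over the shortening steps.

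For odd $n$ we have $\kappa_c=\theta_{2c-n}/\theta_{2c-n-2}$, and the blocks have size one. This proves (7) for odd $n$.

*Step 5: even $n$.* The same expression for $\kappa_c$ holds, except that $\kappa_{m+1}=\theta_2/2$. A path $\lambda$ shortens a column of length $m+1$ exactly $|A_\lambda|$ times. So its value has an extra factor $2^{-|A_\lambda|}$.

Specialising to $q=1$ shows that $\sigma\omega_c=\omega_c$ for $c<m$ and $\sigma\omega_c=-\omega_c$ for $c>m$. At a time $s$ in a gap, the prefix of any $w_A$ has weight $\varpi(\lambda^s)$, so it is sent to a multiple of $\omega_{\lambda^s}$. Therefore
$$F(L_\lambda)(v_{w_A})=(-1)^{|A\cap A_\lambda|}F(L_\lambda)(v_w).$$
The sign matrix is a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, with determinant $\pm\prod_A2^{|A|}$. This cancels the extra factors exactly, and proves (7).

*Step 6: $C_r$ is a unit for $r\le n$.* Fix $r$. For $n\ge r$ no straightening is needed, and $C_r$ is computed from the $L^0_\lambda$ by the skein algorithm. So $C_r=f(q,q^{n-1})$ for a single $f\in\mathbb Q(q)[u^{\pm1}]$.

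For $n\ge2r$ the right side of (7) is a unit, so $C_r$ is $\pm$ a power of $q$. Thus $f(q,u)f(q^{-1},u^{-1})=1$ for infinitely many values $u=q^{n-1}$, and hence identically. So $C_r(q)C_r(q^{-1})=1$ for every $n\ge r$. ∎

**Corollary 9.** *Properties (P1) and (P2) hold in setting (Q).*

*Proof.* By (7), $D_r$ is a unit of $S$. This gives (P2).

The element (5) is an $\mathcal A$-combination of braids plus $\sum b_\tau T_\tau$, where the $\tau$ are not permutations and so are admissible. Evaluating $F(E_i)=0$ on the test words and inverting the matrix with determinant $D_N$ gives $b_\tau\in S$. This proves (P1). ∎

## 5. Generators: proofs of Theorems 1 and 2

By Proposition 5, it remains to study the ideal $J=J_S$ of the Hecke algebra. In Lemma 10, $N\ge3$ may be arbitrary. We use only that $S$ is a noetherian unique factorisation domain in which $[j]\neq0$ for $j\geq1$.

Since $y_{N-i}$ is conjugate to $y_i$, the elements $y_1,\dots,y_k$ generate $J$. Let $\mathfrak m=\ker\varepsilon=\sum_jHt_j=\sum_jt_jH$, and put $J'=\mathfrak mJ+J\mathfrak m$. We have $t_jy_i=y_it_j=0$ for $j\ne i$. So $J'$ is generated by the elements $t_iy_i$ and $y_it_i$ with $i\le k$, and $J/J'$ is spanned over $S$ by $y_1,\dots,y_k$. Let $G=\gcd_{i\le k}\varepsilon(y_i)$.

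**Lemma 10.** *The character $\varepsilon$ induces an isomorphism $J/J'\cong SG$. If $\sum\gamma_i\varepsilon(y_i)=G$, then $J$ is generated by*
$$x=\sum_{i=1}^k(\gamma_iy_i+t_iy_i+y_it_i).$$

*Proof.* For $i\le j\le n$, let $y'$ be the alternating sum for $\mathfrak S_i\times\mathfrak S_{j-i}\times\mathfrak S_{N-j}$, normalised like $y_i$. Coset decomposition gives $y_j=uy'$ and $y_i=y'u'$, with $\varepsilon(u)=\binom ji_q$. Thus $uy_i=y_ju'$, and
$$\binom ji_q\,y_i\in Sy_j+J'.\tag{8}$$

Let $K$ be a residue field of $S$. We claim that some $j$ with $k\le j<2k$ has $\binom ji_q\ne0$ in $K$ for all $i\le j$.

If $[k]!\ne0$, take $j=k$. Otherwise let $\ell\le k$ be the least positive integer with $[\ell]=0$. By the $q$-Lucas theorem, all the binomial coefficients are nonzero in the following cases:

- $j+1=b\ell$ with $b\ge1$, in characteristic $0$;
- $j+1=b\ell p^s$ with $1\le b\le p$ and $s\ge0$, in characteristic $p$.

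These values of $j+1$ start at $\ell$, and consecutive values have ratio at most $2$. So one of them lies in $(k,2k]$, proving the claim.

By (8) and Nakayama's lemma, $J/J'$ is locally cyclic. A surjection from a cyclic module onto a nonzero ideal of a domain is injective. So $J/J'\cong\varepsilon(J)$, and this ideal is locally principal. In a unique factorisation domain it is therefore principal, generated by $G$.

Let $\mathfrak a=HxH$. The braid relation reads $t_it_{i+1}t_i-t_i=t_{i+1}t_it_{i+1}-t_{i+1}$, so
$$t_it_{i+1}t_iy_i=t_iy_i\qquad(i\le k).$$
Here $t_{k+1}$ exists because $N\ge3$.

We show by downward induction on $i\le k$ that $t_iy_i$ and $y_it_i$ lie in $\mathfrak a$. Multiply $x$ on the left by $t_{i+1}$. The summands with index less than $i$ are killed. The summand with index $j>i$ is congruent to $\gamma_jy_j$ modulo $\mathfrak a$, and $t_{i+1}y_j\in\mathfrak a$, both by induction. The summand with index $i$ gives $t_{i+1}t_iy_i$. Hence $t_{i+1}t_iy_i\in\mathfrak a$, and multiplying by $t_i$ gives $t_iy_i\in\mathfrak a$. Symmetrically, $y_it_i\in\mathfrak a$.

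Thus $J'\subseteq\mathfrak a$. Since $\varepsilon(x)=G$, the element $x$ also generates $J/J'$. So $\mathfrak a=J$. ∎

**Proof of Theorem 1.** Properties (P1) and (P2) were proved in §§3–4. Uniqueness of $E_i$ follows from Proposition 5(2). Lemma 10 provides the $\gamma_i$ and shows that $x$ generates $J_R$ for every $R$. Since $X$ lies in the kernel and maps to $x$, Proposition 5 completes the proof. ∎

**Proof of Theorem 2.** By [Mu], $J$ is the span of the Murphy basis elements attached to Young subgroups with at most two factors. So it is a direct summand of $H$ over $S$, and $J_K=J\otimes K$. Lemma 10 gives
$$J_K/(\mathfrak mJ_K+J_K\mathfrak m)\cong K,\qquad y_i\longmapsto\mu_i:=[i]![N-i]!/G,\tag{9}$$
where the division is performed in $S$. From now on $H$ is taken over $K$.

The algebra $H$ is symmetric, and the orthogonal complement of $Hy_iH$ under its trace form is the annihilator of $M_i=Hy_i$. By Proposition 5, $E_k$ therefore generates the kernel in $B_N(K)$ if and only if
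$$\operatorname{Ann}M_k\subseteq\operatorname{Ann}M_i\qquad\text{for all }1\le i\le k.\tag{10}$$
In that case it generates the kernel for all $r\ge N$.

We use the standard model for $M_i$ [Ji]. Let $K^2$ have basis $u_0,u_1$. Let $t_j$ act on factors $j,j+1$ of $(K^2)^{\otimes N}$ by killing $u_0\otimes u_0$ and $u_1\otimes u_1$, and by the matrix $\left(\begin{smallmatrix}q^{-1}&1\\1&q\end{smallmatrix}\right)$ on the other two basis tensors. Then $M_i$ is the span of the tensors with $i$ factors $u_1$.

This action commutes with the generators $\mathsf F:M_i\to M_{i+1}$ and $\mathsf E:M_i\to M_{i-1}$ of quantum $\mathfrak{sl}_2$ at parameter $-q^{-1}$.

*Sufficiency in (a).* We show by induction on $N$ that $\mathsf F$ is injective on $M_i$ whenever $2i+1\le N$ and $[i+1]!\ne0$. Suppose that $\mathsf Fv=0$.

If $N=2i+1$, then $v$ has $\mathfrak{sl}_2$-weight $1$, and the commutation relation gives $\mathsf F\mathsf E^jv=\pm[j]^2\mathsf E^{j-1}v$. Since $\mathsf E^{i+1}v=0$, it follows that $v=0$.

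If $N>2i+1$, write $v=v'\otimes u_0+v''\otimes u_1$. The coefficient of $u_0$ in $\mathsf Fv$ gives $\mathsf Fv'=0$, so $v'=0$ by induction. Then $\mathsf Fv''=0$, so $v''=0$.

Thus, if $[k]!\ne0$, each $M_i$ with $i\le k$ embeds in $M_k$, and (10) holds. This direction did not use the hypothesis on $[2]$.

*Necessity in (a).* Let $\ell\le k$ be the least positive integer with $[\ell]=0$. First suppose that $N=2\ell$ or $N=2\ell+1$. In $S$ we have
$$[N-\ell+1]\,\mu_\ell=[\ell]\,\mu_{\ell-1}.$$
In $K$, the element $[N-\ell+1]$ is $\pm1$ for even $N$ and $\pm[2]$ for odd $N$. It is nonzero by hypothesis. Hence $\mu_\ell=0$ in $K$, and (9) shows that $y_\ell$ does not generate $J_K$.

For general $N$, take $N_0\in\{2\ell,2\ell+1\}$ of the same parity as $N$. By the case just treated, some $h$ in the Hecke algebra on $N_0$ strands kills $M_\ell$ but not $M_i$, for some $i<\ell$. Then $h\,t_{N_0+1}t_{N_0+3}\cdots t_{N-1}$ kills $M_k$ but not $M_{i+k-\ell}$. So (10) fails.

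*Part (b).* By Proposition 5(2), $E_k^2=[k]![N-k]!\,E_k$. If $[N-k]!\ne0$, then $E_k$ is a nonzero multiple of an idempotent, and it generates the kernel by the sufficiency argument.

If $[N-k]!=0$, then every $\varepsilon(y_i)$ vanishes, so $J_K\subseteq\mathfrak m$. By (9), $J_K^2\subseteq\mathfrak mJ_K\ne J_K$. So no idempotent generates $J_K$, and none generates the kernel in $B_N(K)$. ∎

**Example 11.** Here is a direct check that $E=E_3$ does not generate the classical kernel for $n=5$, $r=6$ and $K=\mathbb F_3$.

The kernel contains $E_1,E_2,E_3$. By [Mu], their images generate an ideal of $K\mathfrak S_6$ of dimension $1^2+5^2+9^2+5^2=132$. After twisting by the sign, the ideal generated by $y_3$ has the same dimension as the image of $K\mathfrak S_6$ on the permutation module of $3$-subsets.

Complementation splits this module as $M^+\oplus M^-$, with both summands of dimension $10$. Since $3\nmid10$, we have $M^+=K\oplus M'$ with $\dim M'=9$. The module $M^-$ is a reduction of $S^{(5,1)}\oplus S^{(3,3)}$, so the image of the group algebra on it has dimension at most $50$.

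As $3\mid6$, the module $M^-$ has a trivial composition factor. So anything that kills $M^-$ also kills the summand $K$. The whole image therefore has dimension at most $81+50=131<132$.

A related phenomenon for $\mathfrak S_4$ in characteristic $2$ was found by Doty and Nyman [DN, Example 7.4].

## 6. Proof of Theorem 3

Under the assumptions of Theorem 3(b), $F$ takes values in $\mathbf U$-maps, and bending identifies $\operatorname{End}_{\mathbf U}(V^{\otimes r})$ with the invariant functionals on $V^{\otimes2r}$.

We use a standard fact about finite-dimensional weight modules for the divided power algebra [Lu]. A nonzero weight vector killed by all positive divided powers of the raising operators has dominant weight. If this weight is orthogonal to a simple root, the corresponding lowering operator also kills the vector.

**Lemma 12.** *Under the assumptions of Theorem 3(b), an invariant functional $\phi$ on $V^{\otimes2r}$ that vanishes on all test words is zero.*

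*Proof.* Suppose that $\phi\ne0$, and let $w$ be the lexicographically first word with $\phi(v_w)\ne0$. It has weight zero. Let $Z_s$ be the quotient of $V^{\otimes s}$ by the submodule $\{v:\phi(v\otimes V^{\otimes(2r-s)})=0\}$.

The prefix of $w$ of length $s$ has nonzero image $\zeta_s$ in $Z_s$, while all earlier words of length $s$ have image zero. Raising operators send a word to a combination of earlier words. So $\zeta_s$ is a highest weight vector, and every prefix of $w$ has dominant weight.

Let $n$ be even. Replacing the last coordinate of each prefix weight by its absolute value gives a path $\lambda$. The sign of that coordinate can change only across a gap. So $w$ or $\sigma w$ is a test word $w(\lambda)_A$. This is a contradiction, since $\phi$ is $\sigma$-invariant.

Let $n$ be odd. We claim that the letter $m+1$ cannot follow a prefix whose weight has last coordinate zero. For such a prefix, the lowering operator of the short simple root kills $\zeta_s$. So it sends $\zeta_s\otimes v_m$ to a nonzero multiple of $\zeta_s\otimes v_{m+1}$. If the next letter were $m+1$, the first vector would vanish in $Z_{s+1}$ by minimality of $w$, while the second would not. This proves the claim.

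Now regard the prefix weights as partitions. Replace the first column length $c$ by $n-c$ whenever the prefix contains an odd number of letters $m+1$. By the claim, the result is a path $\lambda$, and $w=w(\lambda)$. This is again a contradiction. ∎

**Proof of Theorem 3(a).** If $r\le n$ and $\theta_{2c-n}\ne0$ for all $c\le r$, then $D_r\ne0$ in $K$ by (7). So $F$ is injective.

If $r\ge N$, then $F$ is not injective over $\mathbb Q(q)$, by Lemma 6. So it is not injective after any specialisation.

In the remaining case, $q\in K$ is a root of an irreducible factor $\Phi\in\mathbb Z[q]$ of some $\theta_{2c-n}$ with $c\le r\le n$. Take $c$ least with $\Phi\mid\theta_{2c-n}$. Apply Proposition 8 in degree $c$. There $n_c=1$ and $C_c$ is a unit, so $\Phi$ divides $D_c$.

Specialise $q$ to a complex root of $\Phi$. This root is not $-1$, so Lemma 12 applies. Since $D_c=0$, some nonzero element of $B_c(\mathbb C)$ gives a functional that vanishes on all test words. By Lemma 12, this element acts as zero.

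Hence every maximal minor of the matrix of $F$ on $B_c(\mathcal A)$ is divisible by the monic polynomial $\Phi$. These minors vanish in $K$. So $F$ is not injective on $B_c(K)$, and hence not on $B_r(K)$. ∎

**Proof of Theorem 3(b).** By Lemma 12, $\dim\operatorname{End}_{\mathbf U}(V^{\otimes r})$ is at most the number of paths. If $\Delta\ne0$, this number is the rank of $F$, by (2) and Proposition 5(1). So $F$ is surjective.

The commutant is the solution space of linear equations defined over $\mathbb Z[q^{\pm1/2}]$, with $1+q$ inverted for odd $n$. Its dimension cannot drop under specialisation. Since $F$ is injective on $B_n$ for generic $q$, we have $\dim\operatorname{End}_{\mathbf U}(V^{\otimes n})\ge\dim B_n(K)$. If $\Delta=0$, then $F$ is not injective on $B_n(K)$ by (a), so it is not surjective. ∎
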